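\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Res}{Res}

\title{The symplectic structure of the spin Calogero model\\
from one elliptic function.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Babelon--Talon formula for the symplectic
form of the spin Calogero model, by summing the residues of a single
elliptic function.
\end{abstract}

\section{Introduction}

Babelon and Talon~\cite{BT} showed that the poles of a normalized
eigenvector of the Lax matrix $L$ give Darboux coordinates for the elliptic
spin Calogero model, and deduced its action--angle variables. Following
Krichever and Phong~\cite{KrPh}, they sum over the spectral curve the
residues of a two--form built from the eigenvector, the adjoint
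eigenvector and $\delta L$. It was understood later that the branch
points take part in such sums~\cite{Kr98,BT2}, and the treatment
in~\cite{BT2} adds two terms to cancel their contribution; see
also~\cite{Kr}. Other approaches to results of this type compute Poisson
brackets~\cite{AHH,Skl,KNS} or use the geometry of Higgs
bundles~\cite{GNR,HK,DDX}.

In this paper we write the normalization of the eigenvector $C$ as
$s\cdot C=1$ for an explicit row vector $s(z)$, and form the matrix $G$
with rows $s,sL,\dots,sL^{N-1}$. The theorem then says that the residues
of the elliptic function $\Tr(L\,G^{-1}\delta G)$ add up to zero. Since
$G$ is a polynomial in $L$ and $s$, the branch points need no discussion.
We use no adjoint eigenvector and no $r$--matrix, we never compute
$\delta L$, and two--forms enter only at the last step.

The determinant of $G$ has long been used to locate separated
variables~\cite{Sco,Gek}, also with normalizations depending on $z$ and on
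the dynamical variables~\cite{KNS}. A symplectic potential was computed by
residues for rational Lax matrices in~\cite{BKS}, using the matrix of
eigenvectors. To our knowledge the new step here is to use $G$ itself to
prove that the variables are canonical.

\section{The model.}

\subsection{Definition.}

The variables are $N$ positions $x_i$, $N$ momenta $p_i$, and an
$N\times N$ spin matrix $f$ with $f_{ii}=2$. The matrix $f$ is conjugate to
$$\Lambda=\Diag(\lambda_1,\dots,\lambda_N),$$
where $\lambda_1,\dots,\lambda_l$ are fixed, distinct and non--zero, and
$\lambda_\alpha=0$ for $\alpha>l$. Any rank $1\le l\le N$ is allowed. The
Lax matrix is
$$L_{ij}(z)=p_i\delta_{ij}+(1-\delta_{ij})f_{ij}\Phi(x_i-x_j,z),\qquad
\Phi(x,z)=\frac{\sigma(z-x)}{\sigma(z)\sigma(x)}\,e^{\zeta(z)x},$$
and the Hamiltonian is $\frac12\Tr L^2$ up to a constant. We need only
that $\Phi$ is doubly periodic in $z$, is holomorphic on the torus away
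from $z=0$, and satisfies
\begin{equation}
\Phi(x,z)=\bigl(-z^{-1}+O(1)\bigr)\,e^{\zeta(z)x},\qquad z\to0.
\label{phi}
\end{equation}
As in~\cite{BT,KBBT} we work at generic points of phase space. We suppose
that no $x_i$ or $x_i-x_j$ $(i\ne j)$ is a period, and we spell out the
genericity conditions of these papers as (G1)--(G3) below.

\subsection{The spectral curve.}

The spectral curve is given by
$$R(k,z)=\det\,(2kI+L(z))=0,$$
so that $-2k$ is an eigenvalue of $L(z)$.

\medskip\noindent
(G1) {\it The curve is connected and smooth over $z\neq0$.}

\medskip\noindent
The adjugate matrix of $2kI+L$ is then non--zero at each point $P=(k,z)$
of the curve, for otherwise $dR$ would vanish. So every eigenspace is a
line, spanned locally by a holomorphic non--vanishing vector $v(P)$, namely
a column of the adjugate.

\subsection{The points above $z=0$.}

Let $X=\Diag(x_i)$. By~(\ref{phi}) and $f_{ii}=2$,
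$$L=e^{\zeta(z)X}\tilde L\,e^{-\zeta(z)X},\qquad z\tilde L=2I-f+O(z).$$
Near $z=0$ we split $z\tilde L$ holomorphically according to the distinct
eigenvalues of $f$. This gives $l$ blocks of size one and a block
$2I+zM(z)$ of size $N-l$.

\medskip\noindent
(G2) {\it The eigenvalues $h_{l+1},\dots,h_N$ of $M(0)$ are distinct.}

\medskip\noindent
This is the ordinary multiple point of~\cite{BT}. It allows us to
diagonalize $M(z)$ as well, so that
\begin{equation}
\tilde L=\psi\,\hat\mu\,\psi^{-1},\qquad \hat\mu=\Diag(\mu_\alpha),\qquad
\mu_\alpha=\frac{2-\lambda_\alpha}{z}+h_\alpha+O(z).
\label{mu}
\end{equation}
Here $\psi$ is invertible and holomorphic in $z$ and in the dynamical
variables, and $f=\psi(0)\Lambda\psi(0)^{-1}$. Adding one point $P_\alpha$
on each branch $-2k=\mu_\alpha(z)$ gives a compact Riemann surface
$\Gamma$. Its genus is $g=Nl-l(l+1)/2+1$ \cite[Prop.~3.4]{KBBT}.

\subsection{The normalized eigenvector.}

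Choose any one of the points $P_\alpha$ and call it $P_0=P_{\alpha_0}$.
The spectral variables of~\cite{BT} are defined by a solution $C(P)$ of
$(2kI+L)C=0$ with the following properties. Over $z\ne0$ it is meromorphic,
with no zero and with $g$ poles $\gamma_j=(k_j,z_j)$. The vector
$e^{-\zeta(z)X}C$ is holomorphic and non--zero at the $P_\alpha$, except
that it has a simple zero at $P_0$. (In~\cite{BT} the exponent is written
$X/z$, which is equivalent.)

\medskip\noindent
(G3) {\it The $\gamma_j$ are distinct and are not ramification points of
$z$. Every meromorphic function on $\Gamma$ with poles bounded by
$\sum\gamma_j$ is constant.}

\medskip\noindent
Near $z=0$ the values of $C$ on the $N$ sheets are thus the columns of a
matrix
\begin{equation}
\hat C=e^{\zeta(z)X}c(z)\,Z.
\label{Chat}
\end{equation}
Here $c$ is $\psi$ times a holomorphic invertible diagonal matrix, and $Z$
is diagonal, with entry $z$ in place $\alpha_0$ and $1$ elsewhere.

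Let $u$ be the row of index $\alpha_0$ of $\psi(0)^{-1}$. Define the doubly
periodic row vector $s$ by
$$s_i(z)=u_i\,\Phi(-x_i,z).$$
This choice is modelled on the wave function of~\cite{KBBT}.

\begin{lemma}
The function $s\cdot C$ is a non--zero constant.
\end{lemma}

\noindent{\it Proof.}
Over $z\neq0$ its poles are bounded by $\sum\gamma_j$. Near $z=0$,
equations (\ref{phi}) and (\ref{Chat}) give
$s\hat C=(-u/z+O(1))\,c(z)Z$. The row $u\,c(0)$ has exactly one non--zero
entry, in place $\alpha_0$. Hence $s\cdot C$ is holomorphic at every
$P_\alpha$ and non--zero at $P_0$, and (G3) applies. \hfill$\square$

\medskip
We scale $C$ so that this constant is $1$:
\begin{equation}
C=\frac{v}{s\cdot v}.
\label{norm}
\end{equation}
Thus $C$, $c$ and the $\gamma_j$ depend holomorphically on the dynamical
variables. The $\gamma_j$ are exactly the points over $z\ne0$ at which $s$
annihilates the eigenvector, and they are simple zeroes of $s\cdot v$.

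\section{The canonical symplectic structure.}

Let $\delta$ be the exterior differential in the dynamical variables. On
functions of $z$ it acts at fixed $z$. The symplectic form of the model is
$$\omega=\sum_i\delta p_i\wedge\delta x_i+\omega_K,\qquad
\omega_K([f,Y],[f,Y'])=\Tr(f[Y,Y']),$$
restricted to $f_{ii}=2$ and pushed down to the quotient by conjugation
with diagonal matrices. The quotient has dimension
$2N+(2Nl-l^2-l)-2(N-1)=2g$. This invariant formula for $\omega_K$, taken
from~\cite{BT}, fixes our sign and normalization. Conjugation by diagonal
matrices changes neither $\Gamma$ nor the $\gamma_j$, so we may compute on
a local family of triples $(x,p,f)$ satisfying the constraints.

Put $c_0=c(0)$, so that $f=c_0\Lambda c_0^{-1}$ and $\delta f=[f,Y]$ with
$Y=-\delta c_0\,c_0^{-1}$. Then
$$-\delta\Tr(\Lambda c_0^{-1}\delta c_0)
=\Tr(\Lambda\, c_0^{-1}\delta c_0\wedge c_0^{-1}\delta c_0)
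=\Tr(f\,Y\wedge Y)=\omega_K.$$
Therefore
\begin{equation}
\omega=\delta\vartheta,\qquad
\vartheta=\sum_ip_i\,\delta x_i-\Tr(\Lambda c_0^{-1}\delta c_0).
\label{potential}
\end{equation}

\section{The action--angle variables.}

\subsection{A one--form.}

For any square matrix $L$ and row vector $s$ depending on parameters, set
$$\eta(L,s)=\Tr(L\,G^{-1}\delta G),\qquad
G=\begin{pmatrix}s\\ sL\\ \vdots\\ sL^{N-1}\end{pmatrix}.$$

\begin{lemma}
{\rm (a)} If $L$ and $s$ are holomorphic, then $\eta$ is holomorphic
wherever $s$ annihilates no eigenvector of $L$.

\noindent{\rm (b)} For any invertible matrix $W$,
$$\eta(L,s)=\eta(W^{-1}LW,\,sW)-\Tr(L\,\delta W\,W^{-1}).$$

\noindent{\rm (c)} If $\hat\mu=\Diag(\mu_\alpha)$ has distinct entries, then
$$\eta\bigl(\hat\mu,(1,\dots,1)\bigr)=\sum_{\alpha<\beta}
\frac{\mu_\alpha\delta\mu_\alpha-\mu_\beta\delta\mu_\beta}
{\mu_\alpha-\mu_\beta}.$$
\end{lemma}

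\noindent{\it Proof.}
(a) This is the Hautus test of control theory. By Cayley--Hamilton,
$\ker G$ is stable under $L$. If it is non--zero it contains an
eigenvector, which the first row $s$ annihilates.

(b) The change of basis replaces $G$ by $GW$.

(c) Here $G$ is a Vandermonde matrix whose column $\alpha$ depends only on
$\mu_\alpha$. By Cramer's rule,
$$(G^{-1}\delta G)_{\alpha\alpha}
=\frac{\partial\log\det G}{\partial\mu_\alpha}\,\delta\mu_\alpha
=\sum_{\beta\ne\alpha}\frac{\delta\mu_\alpha}{\mu_\alpha-\mu_\beta}.$$
Multiply by $\mu_\alpha$ and sum over $\alpha$. \hfill$\square$

\subsection{The symplectic form in spectral variables.}

Let $A_1,\dots,A_g$ be $A$--cycles of $\Gamma$ avoiding the $P_\alpha$, and
let $\omega_1,\dots,\omega_g$ be the dual basis of holomorphic
differentials. As base point of the Abel map take any unramified point $Q$
whose coordinate $z(Q)$ is held fixed, for instance $P_0$.

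\medskip\noindent
{\bf Proposition} (Babelon and Talon).
{\it 1) The symplectic form of the spin Calogero model is
$$\omega=2\sum_{j=1}^g\delta k_j\wedge\delta z_j .$$
2) The variables
$$a_m=\oint_{A_m}k\,dz,\qquad
\theta_m=\sum_{j=1}^g\int_Q^{\gamma_j}\omega_m$$
are canonically conjugate:
$\sum_j\delta k_j\wedge\delta z_j=\sum_m\delta a_m\wedge\delta\theta_m$.}

\medskip
The factor $2$ comes from writing the eigenvalue as $-2k$. In~\cite{BT} it
is absent from the statement but present in the last formula of the proof.
It is already visible for $N=1$, where $k_1=-p_1/2$ and $z_1=-x_1$.

Part 2) is the classical Liouville construction, with the observation
of~\cite{KrPh} that the differential
$$\delta k\,dz=-\delta R\;\frac{dz}{\partial_kR}$$
is holomorphic on $\Gamma$. Over $z\neq0$ this holds because
$dz/\partial_kR=-dk/\partial_zR$ and the curve is smooth. At the $P_\alpha$
it holds because the polar parts in~(\ref{mu}) are constant. The
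$A$--periods of this differential are the $\delta a_m$, so
$\delta k\,dz=\sum_m\delta a_m\,\omega_m$. If $z(Q)\ne0$, the function
$S=\sum_j\int_Q^{\gamma_j}k\,dz$ therefore satisfies
$$\delta S=\sum_jk_j\,\delta z_j+\sum_m\theta_m\,\delta a_m,$$
and $\delta^2S=0$ is assertion 2). Letting $z(Q)\to0$ gives the case
$Q=P_\alpha$.

Since $\omega$ is non--degenerate, the Proposition shows that $(k,z)$ and
$(a,\theta)$ are systems of local coordinates. When the $a_m$ are constant
we have $\delta k=0$, so the curve is constant. Hence the Hamiltonian
depends only on the $a_m$, and the angles move linearly.

\subsection{Proof of the main result.}

It remains to prove 1). Let $\eta=\eta(L,s)$, with the Lax matrix $L$ and
the row vector $s$ of Section~2. Evaluated on a tangent vector to phase
space, $\eta$ is a doubly periodic function of $z$. We compute its
residues.

\medskip\noindent
{\it At a point $z_*\neq0$.}
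Let $J$ be the set of $j$ with $z_j=z_*$. If $J$ is empty, $\eta$ is
holomorphic at $z_*$ by Lemma~2(a), whether or not $z_*$ is a branch point.
Otherwise the $-2k_j$, $j\in J$, are simple eigenvalues of $L(z_*)$, by
(G1) and (G3). So there is a holomorphic change of basis near $z_*$ after
which
$$L=\Diag(\nu_j)_{j\in J}\oplus L',\qquad s=\bigl((d_j)_{j\in J},\,s'\bigr),
\qquad \nu_j(z_j)=-2k_j .$$
By Lemma~2(b) this does not alter the residue. By~(\ref{norm}), $d_j$ has a
simple zero at $z_j$, and $s'(z_*)$ annihilates no eigenvector of
$L'(z_*)$.

Now apply Lemma~2(b) with $W=\Diag(1/d_j)\oplus I$. This leaves $L$
unchanged and replaces each $d_j$ by $1$, so the new $\eta$ is holomorphic
at $z_*$ by Lemma~2(a). Thus, up to holomorphic terms,
$$\eta\equiv\sum_{j\in J}\nu_j\,\frac{\delta d_j}{d_j}
\equiv-\sum_{j\in J}\nu_j\,\frac{\delta z_j}{z-z_j}.$$
The residues of $\eta$ away from $z=0$ therefore add up to
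$2\sum_jk_j\,\delta z_j$.

\medskip\noindent
{\it At $z=0$.}
Apply Lemma~2(b) with $W=\hat C$. This turns $L$ into $\hat\mu$ and,
by~(\ref{norm}), $s$ into $(1,\dots,1)$. Using Lemma~2(c),
equation~(\ref{Chat}) and $\delta Z=0$, we get
$$\eta=\sum_{\alpha<\beta}
\frac{\mu_\alpha\delta\mu_\alpha-\mu_\beta\delta\mu_\beta}
{\mu_\alpha-\mu_\beta}
-\zeta(z)\sum_ip_i\,\delta x_i-\Tr(\hat\mu\,c^{-1}\delta c).$$
In particular $\eta$ is meromorphic at $z=0$, and so it is an elliptic
function. By (\ref{mu}) and (\ref{potential}), the last two terms have
residue
$$-\sum_ip_i\,\delta x_i-\Tr\bigl((2I-\Lambda)c_0^{-1}\delta c_0\bigr)
=-\vartheta-2\,\delta\log\det c_0 .$$
In the first sum the $\delta\mu_\alpha$ are holomorphic, so each numerator
has at most a simple pole. If $\lambda_\alpha\ne\lambda_\beta$, the
denominator has a simple pole and the term is holomorphic. Otherwise
$l<\alpha<\beta$. The numerator is then
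$2z^{-1}\delta(h_\alpha-h_\beta)+O(1)$ and the denominator is
$h_\alpha-h_\beta+O(z)$, so the residue is
$2\,\delta\log(h_\alpha-h_\beta)$.

\medskip
The residues of an elliptic function add up to zero. Hence
\begin{equation}
2\sum_{j=1}^gk_j\,\delta z_j=\vartheta+2\,\delta\log
\frac{\det c_0}{\prod_{l<\alpha<\beta}(h_\alpha-h_\beta)}.
\label{main}
\end{equation}
Applying $\delta$ gives 1). \hfill$\square$

\medskip
The proof did not use the number of poles of $C$, and the same
factorizations recover it. Away from $z=0$, $\det G$ has one zero for each
pole of $C$. Near $z=0$, $G\hat C$ is the Vandermonde matrix of the
$\mu_\alpha$, whose determinant has a pole of order
$\binom N2-\binom{N-l}2=g-1$. By~(\ref{Chat}) the elliptic function
$\partial_z\log\det G$ then has residue $-g$ at $z=0$, so $C$ has $g$ poles.

\section{Conclusion.}

The Babelon--Talon formula follows from the residue theorem on the base
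torus and three elementary properties of $\Tr(L\,G^{-1}\delta G)$. The
argument gives slightly more than the equality of two--forms, since
(\ref{main}) compares the symplectic potentials and gives their difference
explicitly. The particular form of the Calogero Lax matrix enters only in
the choice of $s$ and in the expansion at $z=0$.

\end{document}
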